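# A short proof of the Bryan–Ivaki–Scheuer theorem on the even $L_p$-Minkowski flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryan, Ivaki and Scheuer proved that for every $p>-n-1$ an anisotropic inverse Gauss curvature flow deforms origin-symmetric convex bodies into solutions of the even $L_p$-Minkowski problem. We give a short, self-contained proof. The main observation is that the scale-invariant function $|\nabla\log h|^2$, where $h$ is the support function, is a barrier for both the principal curvatures and the principal radii. Two applications of the maximum principle then give the whole $C^2$ estimate, uniformly up to the final time, with no preliminary bound on the Gauss curvature.

## 1. Introduction

Let $n\ge2$. For $h\in C^\infty(\mathbb S^n)$ put
$$r=\nabla^2h+hI,\qquad S=\det r .$$
Call $h$ *admissible* if $h>0$ and $r>0$. Admissible functions are the support functions of smooth convex bodies $K\subset\mathbb R^{n+1}$ that have positive Gauss curvature $\mathcal K=1/S$ and contain the origin in their interior. The body is origin-symmetric exactly when $h$ is even.

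Fix $p\in\mathbb R$ and a smooth function $\varphi>0$ on $\mathbb S^n$. The flow $\partial_tF=\varphi(\nu)(F\cdot\nu)^{2-p}\mathcal K^{-1}\nu$ is equivalent to
$$h_t=\varphi\,h^{2-p}S. \tag{1}$$
Indeed, $F$ is recovered by composing the embeddings $x\mapsto\nabla h+hx$ with the diffeomorphisms of $\mathbb S^n$ generated by $-r^{-1}\nabla h_t$. The self-similar solutions satisfy
$$\varphi\,h^{1-p}S=c\qquad\text{for some constant }c>0. \tag{2}$$

Let $K_t$ be the body with support function $h(\cdot,t)$. Write $V$ for volume and $B$ for the unit ball, and normalize by
$$\lambda(t)=\big(V(K_t)/V(B)\big)^{1/(n+1)},\qquad \tilde h=h/\lambda .$$

**Theorem 1.** *Let $p>-n-1$, let $\varphi$ be even, and let $h_0$ be admissible and even. Then (1) has a unique admissible solution with initial value $h_0$ on a maximal interval $[0,T)$. The solution is even, and $\min h(\cdot,t)\to\infty$ as $t\to T$.*

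*Every sequence $t_j\to T$ has a subsequence along which $\tilde h$ converges in $C^\infty$ to an even admissible solution of (2). If $p\ge1$, then $\tilde h(\cdot,t)$ converges in $C^\infty$ as $t\to T$.*

Dilating a limit makes $c=1$ if $p\ne n+1$, and makes the volume equal to $c$ if $p=n+1$. This solves the smooth even $L_p$-Minkowski problem, in its normalized form when $p=n+1$.

### Previous work

Theorem 1 is due to Bryan, Ivaki and Scheuer [BIS1, Theorem 1], who obtained $C^\infty$ convergence for $p\le n+1$ and $C^1$ convergence for $p>n+1$. They bound $\mathcal K$ from above by Tso's method [T], and from below through the flow of polar bodies. They then bound the principal curvatures by adapting the estimates of Guan, Ren and Wang [GRW]. A second round of estimates treats the normalized flow. The $C^0$ estimate and the identification of the limit come from Ivaki [I1].

Later work extended the theorem and simplified parts of the proof.

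- Ivaki [I2] and Sheng–Yi [SY] proved smooth convergence for $p\ge n+1$ without symmetry. In place of the Guan–Ren–Wang argument, [SY] uses an auxiliary function of the form $\log\kappa_{\max}-A\log h+A'(h^2+|\nabla h|^2)$, after bounding $\mathcal K$ on both sides.
- Bryan, Ivaki and Scheuer [BIS2] treated all $p>-n-1$, in an Orlicz setting, by working directly with a normalized flow. They bound $\mathcal K$ on both sides by two maximum principle arguments. For the third argument, which bounds the principal curvatures, they refer to [BIS1] or to Chen–Li [CL].
- Ding and Li [DL] proved a theorem for more general speeds that covers Theorem 1.

The shortest proofs I know thus use three maximum principle arguments, with different barriers, to pass from the $C^0$ estimate to the $C^2$ estimate.

### What is new

The contribution is the proof, specifically that of Proposition 3.

1. The principal curvatures are bounded first, with no information about $\mathcal K$. The separate upper estimate for $\mathcal K$ disappears, so two maximum principle arguments suffice.
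2. Both arguments use one barrier, $\frac12|\nabla\log h|^2$, through the single inequality (8). The third-order terms are handled by dropping squares.
3. All auxiliary functions are scale invariant. The estimate is therefore proved once, for equation (1) itself, with no normalizing term. It gives both long-time existence and smooth compactness.

There is no polar flow and no regularity theory for weak solutions. The proof does not split into ranges of $p$, apart from the final assertion for $p\geq 1$.

The other ingredients are known ideas, and are proved here in full. The monotone quantity is that of [I1], the use of the Blaschke–Santaló inequality follows Chou–Wang [CW], and the uniqueness argument is Lutwak's [Lu]. Differentiating $r^{-1}$ goes back to Urbas [U]. Step 3 below is a Tso-type estimate, as in [BIS2]. The quantity $|\nabla\log h|$ is also used in [SY], there to prove a gradient bound.

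Sections 2–4 prove Theorem 1. Section 5, which is not needed for Theorem 1, deduces the two non-symmetric theorems of [BIS1].

### Classical facts used

Integrals are over $\mathbb S^n$, with respect to spherical measure unless another measure is shown.

**(A) Convex geometry** [Sch]. We have $(n+1)V(K)=\int hS$ and $\int xS=0$. Along a smooth family, $\frac{d}{dt}V=\int h_tS$. If $V(K)=V(L)$, Minkowski's inequality states that $\int h_LS_K\ge(n+1)V(K)$, with equality only for translates. If $K=-K$ and $V(K)=V(B)$, the Blaschke–Santaló inequality states that $\int h^{-n-1}\le(n+1)V(B)$.

**(B) Commutation on the sphere.** Spatial subscripts denote covariant derivatives in an orthonormal frame. For every smooth $f$, the tensor $f_{ijk}+f_k\delta_{ij}$ is totally symmetric. In particular $r_{ijk}$ is totally symmetric. The Ricci identity gives
$$r_{11ii}=r_{ii11}+r_{11}-r_{ii}\qquad\text{(no summation)}.$$

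**(C) Parabolic theory** [Li]. Smooth, strictly parabolic scalar equations on a closed manifold have unique short-time solutions. For linear uniformly parabolic equations we use the interior Schauder estimates and the Krylov–Safonov estimate. The latter bounds an interior Hölder norm of a solution in terms of the ellipticity constants and the suprema of the solution, the coefficients and the right-hand side.

**(D) The Evans–Krylov–Caffarelli estimate.** Suppose $f$ is smooth on the unit ball of $\mathbb R^n$, with $C^{-1}I\le D^2f\le CI$ and $\|\det D^2f\|_{C^\alpha}\le C$. Then $\|D^2f\|_{C^\beta}\le C'$ on the ball of radius $1/2$, where $\beta>0$ and $C'$ depend only on $n,\alpha,C$. This is [CC, Theorems 6.6 and 8.1], applied to a concave uniformly elliptic extension of $\det^{1/n}$.

Throughout, $q=n+1-p$. The letter $C$ denotes positive constants that are independent of time and may change from line to line.

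## 2. The $C^0$ estimate

Let $\mu$ be the probability measure on $\mathbb S^n$ with density proportional to $1/\varphi$. Define the power means
$$\|h\|_p=\Big(\int h^p\,d\mu\Big)^{1/p}\quad(p\neq0),\qquad \|h\|_0=\exp\int\log h\,d\mu .$$
They are nondecreasing in $p$. Along (1), for every $p$,
$$\frac{d}{dt}\log\lambda=\frac{\int\varphi h^{2-p}S^2}{\int hS},\qquad \frac{d}{dt}\log\|h\|_p=\frac{\int hS}{\int h^p/\varphi}.$$
Hence
$$-\frac{d}{dt}\log\|\tilde h\|_p=\mathcal D(h):=\frac{\int\varphi h^{2-p}S^2}{\int hS}-\frac{\int hS}{\int h^p/\varphi}. \tag{3}$$
By Cauchy–Schwarz, $\mathcal D(h)\ge0$, with equality exactly when $h$ solves (2). In particular $\|\tilde h\|_p$ is nonincreasing.

**Lemma 2.** *Let $p>-n-1$. Let $h$ be the support function of an origin-symmetric convex body $K$ with $V(K)=V(B)$ and $\|h\|_p\le\Lambda$. Then $C^{-1}\le h\le C$, where $C=C(n,p,\varphi,\Lambda)$.*

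*Proof.* Choose $\gamma\in(0,n+1)$ with $-\gamma\le p$, so that $\|h\|_{-\gamma}\le\Lambda$. Let $R=\max h=h(e)$. Then $\pm Re\in K$, so $h(x)\ge R|x\cdot e|$.

The band $\Omega=\{|x\cdot e|\le R^{-1/2}\}$ has $\mu(\Omega)\le CR^{-1/2}$, and $h\ge R^{1/2}$ outside it. Using the Hölder and Blaschke–Santaló inequalities on $\Omega$, we get
$$\Lambda^{-\gamma}\le\int h^{-\gamma}d\mu\le R^{-\gamma/2}+C\mu(\Omega)^{1-\gamma/(n+1)} .$$
The right side tends to $0$ as $R\to\infty$, so $R\le C$.

Finally, $K$ lies in $RB$ and in a slab of width $2\min h$. Thus $V(B)\le2(2R)^n\min h$. ∎

## 3. The curvature estimate

This section uses no symmetry and no restriction on $p$.

**Proposition 3.** *Let $h$ be an admissible solution of (1) on $[0,T)$ with $|\nabla\log h|\le M$, where $M>0$. Then*
$$C^{-1}hI\le r\le ChI\qquad\text{on }\mathbb S^n\times[0,T),$$
*where $C$ depends only on $n,p,\varphi,M$ and $h(\cdot,0)$.*

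*Proof.* Put $u=\log h$ and $Z=\nabla u\otimes\nabla u$, and define
$$b=\frac rh=\nabla^2u+Z+I,\qquad a=(a^{ij})=b^{-1}. \tag{4}$$
We must bound $a$ and $b$ from above. Equation (1) becomes
$$u_t=v,\qquad v:=\varphi\,e^{qu}\det b>0. \tag{5}$$
Define the operator
$$Pf=v^{-1}f_t-a^{ij}f_{ij}.$$

Fix $t_1<T$. All maxima below are taken over $0\le t\le t_1$, and no constant depends on $t_1$. At a maximum of $f$ attained at a positive time, $\nabla f=0$ and $Pf\ge0$. This uses only the positivity of $v$ and $a$.

By (4),
$$Pu=1-n+\operatorname{tr}a+a(\nabla u,\nabla u),\qquad\text{so}\qquad |Pu|\le C(1+\operatorname{tr}a). \tag{6}$$

**Step 1: the barrier.** Let $G=\frac12|\nabla u|^2$. Differentiating $\log v$ in space gives
$$v^{-1}G_t=u_k(\log v)_k=\nabla u\cdot\nabla\log\varphi+q|\nabla u|^2+a^{ij}u_k(u_{ijk}+2u_iu_{jk}).$$
By (B),
$$G_{ij}=u_ku_{ijk}+u_{ik}u_{kj}+\big(|\nabla u|^2\delta_{ij}-u_iu_j\big),$$
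and the matrix in parentheses is nonnegative. Writing $U=\nabla^2u$, we obtain
$$PG\le C+\operatorname{tr}\big(a(ZU+UZ-U^2)\big)=C+\operatorname{tr}\big(a\,[Z^2-(U-Z)^2]\big). \tag{7}$$
By (4), $U-Z=b-N$ with $N=I+2Z$. Since $ab=I$, the last trace in (7) equals
$$-\operatorname{tr}b+2\operatorname{tr}N-\operatorname{tr}\big(a(N^2-Z^2)\big).$$
Here $\operatorname{tr}N\le n+2M^2$ and $N^2-Z^2=I+4Z+3Z^2\ge I$. Therefore
$$\boxed{\,PG\le C_0-\operatorname{tr}a-\operatorname{tr}b\,} \tag{8}$$
with $C_0=C_0(n,p,\varphi,M)$.

**Step 2: the bound for $a$.** Let $A>0$ be a constant to be chosen. Maximize
$$\Phi=\log a(\xi,\xi)+AG$$
over times and unit tangent vectors $\xi$. A maximum at $t=0$ is controlled by the initial data. So suppose the maximum occurs at a point $x_0$ and a positive time.

At that point choose an orthonormal basis with $e_1=\xi$ and
$$r^{-1}=\operatorname{diag}(\kappa_1,\dots,\kappa_n),\qquad \kappa_1=\max_i\kappa_i .$$
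Extend $e_1$ by parallel transport along geodesics from $x_0$, independently of time. Put $W=r^{-1}(e_1,e_1)$. The smooth local function $\log W+u+AG$ then has a maximum at our point.

At this point, the rule for differentiating an inverse matrix gives
$$W_i=-\kappa_1^2r_{11i},\qquad W_{ii}=-\kappa_1^2r_{11ii}+2\kappa_1^2\sum_j\kappa_jr_{1ji}^2 .$$
Thus, for each $i$,
$$(\log W)_{ii}=-\kappa_1r_{11ii}+2\kappa_1\sum_j\kappa_jr_{1ji}^2-\kappa_1^2r_{11i}^2\ \ge\ -\kappa_1\Big(r_{11ii}-\sum_j\kappa_jr_{1ji}^2\Big),$$
because $\kappa_1^2r_{11i}^2$ is the term $j=1$ of $\kappa_1\sum_j\kappa_jr_{1ji}^2$.

Since $r_{11}\le r_{ii}$, fact (B) gives $r_{11ii}\le r_{ii11}$. It also gives $r_{1ji}=r_{ij1}$. Multiplying by $\kappa_i$ and summing, we find
$$\sum_i\kappa_i(\log W)_{ii}\ge-\kappa_1\Big(\sum_i\kappa_ir_{ii11}-\sum_{i,j}\kappa_i\kappa_jr_{ij1}^2\Big)=-\kappa_1(\log S)_{11}.$$
Since $h_t>0$, the time derivative satisfies
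$$(\log W)_t=-\kappa_1\big((h_t)_{11}+h_t\big)\le-\kappa_1h_t\,(\log h_t)_{11}.$$
Now $h_t=hv$ and $a^{ii}=h\kappa_i$. The last two inequalities and (1) therefore give
$$P\log W\le-a^{11}\Big(\log\frac{h_t}{S}\Big)_{11}=-a^{11}\big((\log\varphi)_{11}+(2-p)u_{11}\big).$$
By (4), $a^{11}u_{11}=1-a^{11}(1+u_1^2)$. Together with (6), this yields
$$P(\log W+u)\le C_1(1+\operatorname{tr}a),$$
where $C_1$ does not depend on $A$.

Take $A=C_1+1$. By (8),
$$0\le P(\log W+u+AG)\le C_1+AC_0-\operatorname{tr}a .$$
So $a$ is bounded at the maximum point, and hence $\max\Phi\le C$. Since $G\ge0$, it follows that $a\le CI$ everywhere.

**Step 3: the bound for $b$.** Let $\ell=\log v$. Differentiating (5) in time gives
$$\ell_t=qv+a^{ij}(v_{ij}+2u_iv_j).$$
Since $v_{ij}=v(\ell_{ij}+\ell_i\ell_j)$, this says
$$P\ell=q+a(\nabla\ell,\nabla\ell+2\nabla u). \tag{9}$$
With $\varepsilon=1/(2M^2)$, maximize
$$\Psi=\log(\varphi\det b)+\varepsilon G=\ell-qu+\varepsilon G .$$
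Again we may suppose the maximum occurs at a positive time. By (4), $\nabla G=b\nabla u-(1+|\nabla u|^2)\nabla u$. Hence $\nabla\Psi=0$ gives
$$\nabla\ell=-\varepsilon\,b\nabla u+Y,\qquad |Y|\le C .$$
Insert this in (9), and use $ab=I$ and $a\le CI$:
$$P\ell=q+\varepsilon^2b(\nabla u,\nabla u)-2\varepsilon\nabla u\cdot(Y+\nabla u)+a(Y,Y+2\nabla u)\le C+\frac\varepsilon2\operatorname{tr}b .$$
By (6) and Step 2, $|Pu|\le C$. So (8) gives
$$0\le P\Psi\le C-\frac\varepsilon2\operatorname{tr}b .$$
Thus $b$ is bounded at the maximum point, and $\max\Psi\le C$. Hence $\det b\le C$ everywhere. Since $b\ge C^{-1}I$ by Step 2, we conclude that $b\le CI$. ∎

## 4. Convergence

**Proposition 4.** *Let $h$ be a maximal admissible solution of (1) on $[0,T)$, and suppose $C^{-1}\le\tilde h\le C$. Then $\min h\to\infty$ as $t\to T$. Every sequence $t_j\to T$ has a subsequence along which $\tilde h$ converges in $C^\infty$ to an admissible solution of (2).*

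*Proof.* Since $\nabla h+hx\in K_t$, we have $|\nabla h|\le\max h$. Thus $|\nabla\log h|\le\max h/\min h\le C$, and Proposition 3 applies. Marking the quantities belonging to $\tilde h$ with a tilde, we get
$$C^{-1}I\le\tilde r\le CI. \tag{10}$$
The quantities $a$, $b$ and $\nabla u$ are unchanged by the normalization.

Introduce the time variable $s=\int_0^t\lambda^q\,dt'\in[0,s_*)$. By (5),
$$\tilde u_s=\tilde v-\eta(s),\qquad \tilde v=\varphi e^{q\tilde u}\det b,\qquad \eta=\frac{d}{ds}\log\lambda=\frac{\int\tilde v\,\tilde h\tilde S}{\int\tilde h\tilde S}. \tag{11}$$
Both $\tilde v$ and its weighted average $\eta$ lie between positive constants.

*Higher derivatives.* The solution is smooth on a fixed initial time interval, so interior estimates suffice. Differentiating $\tilde v$ in $s$ gives
$$\tilde v_s=\tilde v\,a^{ij}(\tilde v_{ij}+2u_i\tilde v_j)+q(\tilde v-\eta)\tilde v .$$
We read this as a linear uniformly parabolic equation with bounded coefficients. By Krylov–Safonov, $\tilde v$ is bounded in some $C^\alpha(\mathbb S^n)$. Hence so is $\tilde S=\tilde v\,\tilde h^{p-1}/\varphi$.

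Let $f(y)$ be the restriction of the $1$-homogeneous extension of $\tilde h$ to a tangent hyperplane of $\mathbb S^n$. For $|y|\le1$ it satisfies
$$C^{-1}I\le D^2f\le CI,\qquad \det D^2f=(1+|y|^2)^{-(n+2)/2}\tilde S .$$
By (D), $\tilde u$ is bounded in $C^{2,\beta}(\mathbb S^n)$. Since $|\tilde u_s|\le C$, interpolation gives
$$\|\tilde u(s)-\tilde u(s')\|_{C^2}\le C|s-s'|^{\beta/(2+\beta)}.$$

Now differentiate (11) in a local space coordinate. This removes $\eta$ and gives a linear uniformly parabolic equation for that derivative of $\tilde u$. Its coefficients and right-hand side are uniformly Hölder continuous in space and time. Schauder estimates and induction bound $\tilde h$ in every $C^k(\mathbb S^n)$. By (11), $\tilde h_s$ is then bounded in every $C^k(\mathbb S^n)$ as well.

*Long-time existence.* Suppose $s_*<\infty$. Then $\lambda$ stays between positive constants, so $T=\int_0^{s_*}\lambda^{-q}ds<\infty$. By the bounds just proved, $h(\cdot,t)$ converges smoothly to an admissible function as $t\to T$. Short-time existence extends the solution past $T$, a contradiction.

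Thus $s_*=\infty$. Since $\eta\ge C^{-1}$, we get $\lambda\to\infty$, and so $\min h\to\infty$.

*Limits.* The functional $\mathcal D$ is homogeneous of degree $q$, so (3) becomes
$$\frac{d}{ds}\log\|\tilde h\|_p=-\mathcal D(\tilde h).$$
As $\|\tilde h\|_p\ge C^{-1}$, the nonnegative function $s\mapsto\mathcal D(\tilde h)$ is integrable on $[0,\infty)$. It is Lipschitz by the derivative bounds, so it tends to $0$.

By Arzelà–Ascoli, every sequence $s_j\to\infty$ has a subsequence along which $\tilde h$ converges in $C^\infty$. The limit is positive and satisfies (10), so it is admissible. It has $\mathcal D=0$, so it solves (2). ∎

**Lemma 5.** *Let $p\ge1$. Let $h_1,h_2$ be admissible solutions of (2), possibly with different constants, whose bodies have the same volume $V$. If $p>1$, or if both are even, then $h_1=h_2$.*

*Proof.* Let $m$ be the probability measure with density $h_1S_1/((n+1)V)$. By (2), it is proportional to $h_1^p\,d\mu$. The inequalities of Jensen and Minkowski give
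$$\frac{\|h_2\|_p}{\|h_1\|_p}=\Big(\int\Big(\frac{h_2}{h_1}\Big)^pdm\Big)^{1/p}\ge\int\frac{h_2}{h_1}\,dm=\frac{\int h_2S_1}{(n+1)V}\ge1 .$$
Exchanging $h_1$ and $h_2$ shows that equality holds throughout. So the bodies are translates, and they coincide if both are origin-symmetric. If $p>1$, equality in Jensen's inequality makes $h_2/h_1$ constant, and the constant is $1$. ∎

**Proof of Theorem 1.** Equation (1) is strictly parabolic at admissible functions, so it has a unique maximal admissible solution. Since $h(-x,t)$ solves the same initial value problem, $h$ is even.

By (3) and Lemma 2, $C^{-1}\le\tilde h\le C$. Proposition 4 now gives every assertion except the last. If $p\ge1$, Lemma 5 shows that all subsequential limits coincide, so the whole family converges in $C^\infty$. ∎

## 5. The non-symmetric theorems

Propositions 3 and 4 do not use symmetry. Theorems 2 and 3 of [BIS1] therefore need only a different $C^0$ estimate and, for the latter, the identification of the limit.

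**Theorem 6.** *Let $h_0$ be admissible with $\int x\,h_0^{p-1}/\varphi=0$. Assume that either*

*(i) $-n-1<p\le-n$, or*

*(ii) $\varphi\equiv1$ and $1\ne p>-n-1$.*

*Then the conclusions of Proposition 4 hold for the unique maximal solution with initial value $h_0$. In case (ii), $\tilde h\to1$ in $C^\infty$.*

*Proof.* The moment condition is preserved, because
$$\frac d{dt}\int x\,h^{p-1}/\varphi=(p-1)\int xS=0 .$$
By (3), $\|\tilde h\|_p\le\Lambda$ for a constant $\Lambda$. Write $\tilde K=K_t/\lambda$.

*Upper bound for $\tilde h$.* If $p>1$, the bound follows from $\|\tilde h\|_p\le\Lambda$ and $\tilde h(x)\ge(\max\tilde h)(x\cdot e)_+$, where $e$ is a maximum point.

Let $p<1$. The function $z\mapsto\|\tilde h-z\cdot x\|_p$ is concave on the interior of $\tilde K$. By the moment condition, $z=0$ is a critical point, and hence a maximum. John's theorem [Sch] gives a point $z$ and an origin-centered ellipsoid $E$ with $z+E\subset\tilde K\subset z+(n+1)E$. Thus
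$$\|h_E\|_p\le\|\tilde h-z\cdot x\|_p\le\|\tilde h\|_p\le\Lambda .$$
Dilating $E$ by a factor in $[1,n+1]$ makes its volume $V(B)$, so Lemma 2 gives $C^{-1}\le h_E\le C$. Hence $\tilde h\le\operatorname{diam}\tilde K\le C$, and also $\|\tilde h\|_p\ge C^{-1}$.

*Lower bound for $\tilde h$.* Suppose there is no positive lower bound. By Blaschke's selection theorem, some sequence $g_j=\tilde h(\cdot,t_j)$ converges uniformly to the support function $g$ of a body $L$ with $V(L)=V(B)$ and $0\in\partial L$.

In case (i), $g$ is Lipschitz and has a zero, so $\int g^pd\mu=\infty$ because $p\le-n$. But $\int g_j^pd\mu\le C$, contradicting Fatou's lemma.

In case (ii) we use the reflection argument of Guan and Ni [GN]. Let $\Gamma$ be the open cone generated by the interior of $L$, and let $\mathcal N$ be the outer normal cone of $L$ at $0$. Then $\Gamma$ meets $-\mathcal N$. Otherwise a separating vector $y\neq0$ would be nonpositive on $\Gamma$ and nonnegative on $-\mathcal N$, giving $y\in\mathcal N$ and $-|y|^2\ge0$. So there is a unit vector $e$ such that $g(e)=0$ and $g+\delta\,x\cdot e>0$ on $\mathbb S^n$ for all small $\delta>0$.

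The function $\theta(y)=y^{p-1}/(1-p)$ is strictly decreasing; set $\theta(0)=+\infty$ if $p<1$. Thus $(x\cdot e)\,\theta(g_j+\delta\,x\cdot e)$ is nonincreasing in $\delta$, and its integral vanishes at $\delta=0$. For fixed small $\delta>0$ and large $j$, its integral is therefore at most $0$. Let $j\to\infty$, and then let $\delta\downarrow0$ using monotone convergence. We obtain
$$\int(x\cdot e)\,\theta(g)\le0,$$
with an integrand that is bounded below.

For $x\cdot e>0$ put $\bar x=x-2(x\cdot e)e$. Since $L\subset\{y:y\cdot e\le0\}$, we have $g(\bar x)\ge g(x)$, with strict inequality near $x=e$. Hence
$$\int(x\cdot e)\,\theta(g)=\int_{\{x\cdot e>0\}}(x\cdot e)\big[\theta(g(x))-\theta(g(\bar x))\big]>0,$$
a contradiction. So Proposition 4 applies in both cases.

*The limit in case (ii).* If $p>1$, every subsequential limit equals $1$ by Lemma 5. If $p<1$, we use, as [BIS1] does, the theorem of Brendle, Choi and Daskalopoulos [BCD]. It states that a smooth closed strictly convex hypersurface on which $\mathcal K^\alpha$ is a constant multiple of $h$, with $\alpha>1/(n+2)$, is a sphere centered at the origin. Taking $\alpha=1/(1-p)$ and using the volume normalization, every limit again equals $1$. ∎
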